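# Tight Bounds on the Price of Differential Privacy under Continual Observation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jain, Raskhodnikova, Sivakumar and Smith determined the error of privately maintaining the largest of $d$ running sums, or its index, up to polylogarithmic factors. We determine both errors up to absolute constants, simultaneously in the time horizon $T$, the dimension $d$, and the privacy parameters $\varepsilon\le1$ and $0\le\delta\le c_0\varepsilon$. This requires both stronger lower bounds and better mechanisms. In particular, for long streams the optimal error under pure privacy is $\Theta((d\log^{3/2}T+\sqrt d\log^2T)/\varepsilon)$. Thus the Laplace tree mechanism, recently proved optimal for $d=1$, is suboptimal as $d$ grows.

## 1. Introduction

### 1.1 The problems

A mechanism receives records $x_1,\dots,x_T\in\{0,1\}^d$ one at a time and answers after each.

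- In **MaxSum**, it estimates the largest of the $d$ running sums.
- In **SumSelect** ($d\ge2$), it names an attribute. Its error is the amount by which that attribute's running sum falls short of the largest.

The mechanism is *$\alpha$-accurate* if, with probability at least $2/3$, all $T$ errors are at most $\alpha$.

We use the two models of [JRSS]. In the *nonadaptive* model, the stream is fixed, and the sequence of answers must be $(\varepsilon,\delta)$-differentially private (DP) under a change of one record. In the *adaptive* model, an adversary chooses each record after seeing the earlier answers, and accuracy must hold against every adversary. For privacy, the adversary submits two challenge records at one step of its choice. Its views when the first or the second is used must be $(\varepsilon,\delta)$-indistinguishable.

Let $\alpha^*$ be the infimum of all $\alpha\ge1$ for which a private $\alpha$-accurate mechanism exists. Throughout, $c,C$ and the constants in $\lesssim,\gtrsim,\asymp$ are positive and absolute.

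### 1.2 Previous results

For MaxSum, [JRSS] proved the following bounds. For $\delta=0$,
$$\min\Big\{\sqrt{\tfrac T\varepsilon},\ \tfrac d\varepsilon,\ T\Big\}\lesssim\alpha^*\lesssim\min\Big\{\sqrt{\tfrac{T\log T}\varepsilon},\ \tfrac{d\log d\,\log^3T}\varepsilon,\ T\Big\}.$$
For $0<\delta=o(\varepsilon/T)$,
$$\min\Big\{\tfrac{T^{1/3}}{(\varepsilon\log(\varepsilon T))^{2/3}},\ \tfrac{\sqrt d}{\varepsilon\log d},\ T\Big\}\lesssim\alpha^*\lesssim\min\Big\{\sqrt[3]{\tfrac{T\log T\log(1/\delta)}{\varepsilon^2}},\ \tfrac{\sqrt{d\log(dT)\log(1/\delta)}\,\log T}\varepsilon,\ T\Big\}.$$
They proved similar bounds for SumSelect. Later work gave input-dependent bounds [HSS] or allowed relative error [LWY].

MaxSum with $d=1$ is continual counting, which was settled in 2026. Bairaktari, Dahl and Larsen [BDL] proved lower bounds of order $\log^{3/2}T$ for approximate DP and $\log^2T$ for pure DP. Harrison and Leeman [HL] obtained the pure bound concurrently and found the tight dependence on $\varepsilon$ and $\delta$. These bounds concern the expected maximum error and match the tree mechanism [DNPR, CSS]. For larger $d$, they give only the *maximum* of a dimension cost and a time cost.

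### 1.3 New results

Put $\Lambda=\ln(\varepsilon/\delta)$, with $\Lambda=\infty$ if $\delta=0$, and define
$$g(k)=\sqrt{k\min\{k,\Lambda\}},\qquad T_0=\frac{d\,g(d)}\varepsilon,\qquad H=1+\Big|\log_2\frac T{T_0}\Big|.$$

**Theorem 1.** There is an absolute constant $c_0>0$ such that the following holds in both models, for all $T$, $d$, $0<\varepsilon\le1$ and $0\le\delta\le c_0\varepsilon$.

**(a)** If $T\ge T_0$, then for both MaxSum and SumSelect,
$$\alpha^*\asymp\frac{H^{3/2}}\varepsilon\sqrt{d\,\min\{\Lambda,\ d+H\}}.$$

**(b)** If $T\le T_0$, then with $w=1$ for MaxSum and $w=H$ for SumSelect,
$$\alpha^*\asymp\min\Big\{T,\ \sqrt{\frac{Tw}\varepsilon},\ \sqrt[3]{\frac{T\Lambda w^2}{\varepsilon^2}}\Big\}.$$

**Corollary 2.** For the same $\varepsilon,\delta$ and for $T\ge(2d/\varepsilon)^3$, the optimal $\ell_\infty$ error for continually releasing all $d$ running sums is
$$\Theta\Big(\varepsilon^{-1}\sqrt{d\min\{\Lambda,\ d+\log T\}}\,\log^{3/2}T\Big).$$

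The table gives examples with $\varepsilon=1$. The "previous" columns combine [JRSS] with [BDL, HL], with the marginals bound of [SU15], and with the sharp analysis of the Laplace tree.

| Setting | Previous lower | Previous upper | Theorem 1 |
|---|---|---|---|
| $\delta=0$, $\log T\le d\le T^{1/3}$ | $d+\log^2T$ | $d\log^2T$ | $d\log^{3/2}T$ |
| $\delta=0$, $d\le\log T$ | $\log^2T$ | $d\log^2T$ | $\sqrt d\log^2T$ |
| $\delta=T^{-2}$, $\log T\le d\le T^{1/3}$ | $\sqrt{d\log T}+\log^2T$ | $\sqrt d\log^2T$ | $\sqrt d\log^2T$ |
| SumSelect, $\delta=0$, $d=\sqrt T$ | $\sqrt T$ | $\sqrt{T\log T}$ | $\sqrt T$ |

The main new content is part (a) for growing $d$, together with the dependence of SumSelect on $H$ and $\delta$ in part (b). The MaxSum case of (b) can, for most $\delta$, be assembled from [JRSS] and known batch results [HT, SU15, DK, GKM]. The pure SumSelect bound of [JRSS] is already tight for $d\ge T$. We prove all cases. We make no efficiency claim for sampling the pure-DP noise in part (a).

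**Ideas from earlier work.** Reading attributes one at a time through the mechanism is due to [JRSS]. Telescoping extreme errors down a tree is due to [BDL], and clipped zero-sum scores on a shifted residual are due to [HL]. We combine these with fingerprinting [BUV] and row replication [SU15], using two variance statistics to make the costs multiply. The selection attack follows [BU]; see also [SU17].

Our noise lemma is related to bounded noise [DK], one-shot selection [DSZ], target charging [CL], and the noisy threshold of the sparse vector technique. Our envelope lemma is related to the $K$-norm mechanism [HT] and to likelihood envelopes [F].

## 2. Lower bounds

Fix a nonadaptive $(\varepsilon,\delta)$-DP, $\alpha$-accurate mechanism with $\alpha\ge1$. Unused attributes and time steps are filled with zeros. We take $c_0$ small, so in particular $\Lambda\ge2$.

Let $1\le L\le\Lambda/2$ and $m=\lfloor L/\varepsilon\rfloor\ge L/(2\varepsilon)$. If two streams differ in at most $m$ records, group privacy shows that their output laws satisfy
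$$P(E)\le e^LQ(E)+\delta e^L/\varepsilon\le e^LQ(E)+\sqrt{c_0}.\tag{1}$$

### 2.1 Two standard bounds

**Lemma 3.** For both problems, $\alpha\gtrsim\min\{T,1/\varepsilon\}$. For SumSelect, $\alpha\gtrsim\min\{T,\ln(2d)/\varepsilon\}$.

*Proof.* Let $m=\min\{T,\lfloor1/(2\varepsilon)\rfloor\}$. Compare $m$ copies of $e_1$ with $m$ copies of $0$ (for MaxSum) or of $e_2$ (for SumSelect). If $\alpha<m/2$, the sets of acceptable answers are disjoint. Group privacy then gives $2/3\le e^{1/2}(1/3+c_0)$, which is false. Since also $\alpha\ge1$, the first claim follows.

For the second claim, let $m=\lfloor1/\varepsilon\rfloor$ and $B=\min\{\lfloor T/m\rfloor,\lfloor(\ln d)/10\rfloor\}$. If $B=0$, the first claim suffices. Otherwise draw $B$ rows with independent Bernoulli$(1/100)$ entries, and send each row $m$ times. With probability at least $0.99$, some column is all ones.

If $\alpha\le mB/2$, a uniformly chosen row has a $1$ in the finally selected column with probability above $0.3$. If the mechanism receives a fresh row in place of the chosen one, this probability is $0.01$. This contradicts (1) with $L=1$. ∎

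### 2.2 Reading the data through the mechanism

Take $k$ groups of $D$ attributes, and one *reference* attribute. Let $B$ be even, and let $x$ consist of independent uniform rows $x_{t,i}\in\{\pm1\}^{kD}$ for $t\in[n]$, $i\in[B]$. Put
$$S_t(x)=\sum_{t'\le t}\sum_ix_{t',i},$$
and let $M_{t,j}$ be the largest entry of $S_t$ in group $j$.

Suppose $\mathbb EM_{t,j}^2\le\sigma^2$ for all $t,j$. Given $\gamma\in(0,1)$, set $\Delta=\lceil m\sigma\sqrt{n/\gamma}\rceil$. Call group $j$ *good* if
$$\tfrac m2|M_{t,j'}|\le(1+|j-j'|)\Delta\quad\text{for all }t,j'.$$
By Markov's inequality and $\sum_{r\in\mathbb Z}(1+|r|)^{-2}<3$, each group is bad with probability at most $\gamma$.

**Lemma 4.** The array $x$ can be encoded as a stream of length at most $n(Bm+60k\Delta)$, in which each row affects only $m$ records. If $\alpha<\Delta$, the following hold on every accurate run.

1. If $D=1$, the answers determine estimates $\hat S_{t,j}$ with $|\hat S_{t,j}-S_{t,j}|\le4\alpha/m$ for all $t$ and all good $j$. For MaxSum, the reference attribute may be omitted.
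2. For SumSelect, each pair $(t,j)$ has a designated answer, which lies in group $j$ if $j$ is good. Whenever it lies in group $j$, its entry of $S_t$ is at least $M_{t,j}-2\alpha/m$.

*Proof.* The *lead* of an attribute is its running sum minus that of the reference. In round $t$, first send $m$ copies of $(1+x_{t,i})/2$ for each $i$, with reference bit $i\bmod2$. The leads are now $\frac m2S_t$.

Using two records, we can add $1$ to the reference and any of $0,1,2$ to each group. This changes the leads of each group by an offset of our choice in $\{-1,0,1\}$. In this way, move the offset of each group $j$ from $0$ to $o_j(0)$, then along
$$o_j(\tau)=2\Delta-|\tau-10j\Delta|,\qquad\tau=0,\dots,10k\Delta,$$
and then back to $0$. All groups move in parallel, so this takes at most $60k\Delta$ records. This ends round $t$.

Let $j$ be good, and consider the window $10j\Delta-4\Delta\le\tau\le10j\Delta$. Attributes of a group $j'\ne j$ have lead at most $(7-9|j-j'|)\Delta<0$. The best lead in group $j$ rises in unit steps from at most $-\Delta$ to at least $\Delta$. The answer at the end of the window therefore satisfies claim 2.

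Now let $D=1$. For MaxSum, the true answer at the end of the window is $\frac m2S_{t,j}$ plus a known number.

For SumSelect, attribute $j$ must be output when its lead exceeds $\alpha$, and cannot be output when its lead is below $-\alpha$. Let $o$ be its offset when it is first output in the window. Then $|\frac m2S_{t,j}+o|\le\alpha+1\le2\alpha$. Take $\hat S_{t,j}=-2o/m$, or $0$ if $j$ is never output. ∎

### 2.3 The costs of dimension and time multiply

**Proposition 5.** Let $k,h\ge1$ be integers, with $d\ge k$ for MaxSum and $d\ge k+1$ for SumSelect. If $T\ge C_1 32^h\,k\,g(k)/\varepsilon$, then
$$\alpha\gtrsim\varepsilon^{-1}h^{3/2}\sqrt{k\min\{\Lambda,k+h\}}.$$

*Proof.* Let $\beta$ be a small absolute constant, fixed at the end. Constants $C$ in this proof do not depend on $\beta$. Put
$$L=\min\{\Lambda/2,\ \beta\max(k,h)\}.$$
If $L<1$, then $k,h<1/\beta$ and Lemma 3 suffices. So assume $L\ge1$. It is enough to show $\alpha\gtrsim h^{3/2}\sqrt{kL}/\varepsilon$.

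Apply Lemma 4 with
$$D=1,\quad n=3^h,\quad m=\lfloor L/\varepsilon\rfloor,\quad B=2\lceil kh/L\rceil,\quad\sigma^2=nB,\quad\gamma=10^{-5}.$$
The stream has length $O(n^2km\sqrt B)=O(9^hk\sqrt{khL}/\varepsilon)$. Since $L\le h\min\{k,\Lambda\}$, this is at most $T$ when $C_1$ is large.

Set $s=8\sqrt{\beta kh/L}\ge8$. If $\alpha\ge\Delta$ or $4\alpha/m>\gamma hs/24$, we are done. We assume neither holds and derive a contradiction.

**Step 1: a tree statistic.** View $[n]$ as the leaves of an ordered ternary tree. For a leaf $t$, let $u_1,\dots,u_h$ be its internal ancestors, starting at the root. Let $c_\ell\in\{1,2,3\}$ be the child taken at $u_\ell$.

For $y\in\mathbb R^n$ and an internal node $u$, let $\mu_1,\mu_2,\mu_3$ be the maxima of $y$ on the three child subtrees. Define
$$\phi_u(y)=(\mu_2-\mu_3,\ \mu_3-\mu_1,\ \mu_1-\mu_2).$$
The entries sum to zero, and
$$\|\phi_u\|_2\le2\big(\max_c\mu_c-\min_c\mu_c\big)\le6\Big(\max_c\mu_c-\tfrac13\sum_c\mu_c\Big).$$
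The right side telescopes in expectation along a uniformly random path. Hence
$$\mathbb E_t\sum_\ell\|\phi_{u_\ell}(y)\|_2\le12\|y\|_\infty.\tag{2}$$

Now let $y'=y+a\mathbf1_{\ge t}$ with $|a|\le2$. At $u_\ell$, the maxima of the children before $c_\ell$ are unchanged, and those after $c_\ell$ change by $a$. The maximum of child $c_\ell$ changes by an amount between $0$ and $a$. Checking the three values of $c_\ell$ gives
$$\phi_{u_\ell}(y')_{c_\ell}-\phi_{u_\ell}(y)_{c_\ell}=a\,\mathbf1[c_\ell=2],\qquad\|\phi_{u_\ell}(y')-\phi_{u_\ell}(y)\|_2\le4.\tag{3}$$

Let $\Phi_u$ be the projection of $\phi_u$ onto the Euclidean ball of radius $s$. Its entries still sum to zero, and the projection is 1-Lipschitz. For $z\in\mathbb R^{n\times k}$ with columns $z^j$, a leaf $t$, and $v\in\{\pm1\}^k$, define
$$Y_j=\sum_\ell\Phi_{u_\ell}(z^j)_{c_\ell},\qquad X(z)=\sum_jv_jY_j,$$
$$V_1(z)=\sum_jY_j^2,\qquad V_2(z)=\sum_\ell\Big\|\sum_jv_j\Phi_{u_\ell}(z^j)\Big\|_2^2.$$

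**Step 2: the statistic without a signal.** Suppose $z$ is fixed, and $t,v$ are independent and uniform. Then for all $\lambda,W>0$,
$$\Pr[X\ge\lambda,\ V_r\le W]\le e^{-\lambda^2/2W}\qquad(r=1,2).\tag{4}$$
Indeed, if a martingale $X$ has increments bounded in absolute value by predictable quantities $b_i$, Hoeffding's lemma gives $\mathbb E\exp(\theta X-\frac{\theta^2}2\sum b_i^2)\le1$. Take $\theta=\lambda/W$. For $r=1$, fix $t$ and expose the signs $v_j$. For $r=2$, fix $v$ and expose the digits $c_\ell$.

Each $Y_j$ is also a martingale in the digits, so
$$\mathbb E_tV_1\le khs^2.\tag{5}$$

**Step 3: planting a signal.** Run the mechanism on the encoding of $x$, and put $z=\hat S-S(x)$. Independently choose a uniform pair $(t,i)$ and a fresh uniform row $v'$. Let $v=x_{t,i}$, and let $x'$ be $x$ with that row replaced by $v'$. Put $z'=\hat S-S(x')$. Its columns are
$$z'^j=z^j+(v_j-v'_j)\mathbf1_{\ge t}.$$

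Define
$$N_1=\#\{j:v_j\ne v'_j\},\qquad N_2=\#\{\ell:c_\ell=2\},\qquad N_3=\#\{(j,\ell):\|\phi_{u_\ell}(z^j)\|_2>s-4\}.$$
By (3), a pair $(j,\ell)$ not counted by $N_3$ contributes exactly $2\cdot\mathbf1[v_j\ne v_j']\,\mathbf1[c_\ell=2]$ to $X(z')-X(z)$. Every other pair contributes at least $-4$. Therefore
$$X(z')\ge X(z)+2N_1N_2-6N_3.\tag{6}$$

The variables $N_1\sim\mathrm{Bin}(k,\frac12)$ and $N_2\sim\mathrm{Bin}(h,\frac13)$ are independent of each other and of the run. So with probability at least $\frac23\cdot\frac12\cdot\frac15=\frac1{15}$, the run is accurate, $N_1\ge k/2$, and $N_2\ge h/6$.

We now discard five events, each of probability at most $1/100$, to ensure the following.

- **(i)** On an accurate run, $N_3\le kh/72$. By Lemma 4 and (2),
$$\mathbb E[N_3\mathbf1_{\rm accurate}]\le\gamma kh+k\,\frac{12\cdot4\alpha/m}{s-4}\le2\gamma kh,$$
so Markov's inequality applies.
- **(ii)** $V_1(z)\le100khs^2$. This follows from (5), since $t$ is independent of $z$.
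- **(iii)** The $B\times k$ sign matrix with rows $x_{t,1},\dots,x_{t,B}$ has squared operator norm at most $C(B+k)$. This is the standard norm bound for random sign matrices [V, Theorem 4.4.5].

Condition on $x$, the run and $t$, and suppose (ii) and (iii) hold. The index $i$ is still uniform. So for every $y\in\mathbb R^k$,
$$\mathbb E_i\langle v,y\rangle^2\le C(1+k/B)\|y\|_2^2\le C(1+L/h)\|y\|_2^2.$$
Markov's inequality now gives the last two bounds.

- **(iv)** $X(z)^2\le C(1+L/h)khs^2$.
- **(v)** $V_2(z)\le C(1+L/h)khs^2$.

All these conditions hold together with probability at least $\frac1{15}-\frac5{100}=\frac1{60}$. Since $khs^2=64\beta(kh)^2/L$, (iv) gives $X(z)^2\le C\beta(kh)^2$. For small $\beta$, (6) yields
$$X(z')\ge kh/24.$$

If $k\ge h$, take $r=1$. By (3), $V_1(z')\le2V_1(z)+32kh^2$. If $h>k$, take $r=2$. Then $L\le h$, and (3) gives $V_2(z')\le2V_2(z)+32hk^2$. In both cases,
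$$V_r(z')\le C\big(khs^2+kh\min(k,h)\big)\le W:=C'\beta(kh)^2/L.$$

**Step 4: privacy.** The event $\{X(z')\ge kh/24,\ V_r(z')\le W\}$ thus has probability at least $1/60$.

Now run the mechanism on $x'$ instead of $x$, and apply the same test. Then $z'=\hat S-S(x')$ is independent of $(t,v)$, so (4) applies. Using (1) for each fixed $(x,t,i,v')$ and averaging gives
$$\tfrac1{60}\le\exp\big(L-L/(C\beta)\big)+\sqrt{c_0}.$$
Since $L\ge1$, this is false for small $\beta$ and $c_0$. ∎

### 2.4 Many selections

**Proposition 6.** For SumSelect, let $k\ge1$, $D\ge2$ and $d\ge kD+1$. If $T\ge C_1k\,g(k)\ln D/\varepsilon$, then $\alpha\gtrsim g(k)\ln D/\varepsilon$.

*Proof.* Let $L=\min\{\Lambda/2,\beta k\}$ for a small absolute constant $\beta$. Constants $c,C$ below do not depend on $\beta$. If $L<1$, Lemma 3 suffices. So assume $L\ge1$, and hence $k\ge1/\beta$.

Put $m=\lfloor L/\varepsilon\rfloor$ and $B=2\lceil\beta k\ln D/L\rceil$, so that
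$$\ln D\le B\le4\beta k\ln D/L.$$
Let $M$ be the maximum of $D$ independent sums of $B$ random signs. Put $\mu=\mathbb EM$ and $\sigma^2=\mathbb EM^2$. As $B\ge\ln D$, the standard upper and lower binomial tail bounds give
$$c\sqrt{B\ln D}\le\mu\le\sigma\le C\sqrt{B\ln D}.$$

Apply Lemma 4 with $n=1$, dropping the index $t$. Choose $\gamma$ to be an absolute constant with $\sigma\sqrt\gamma\le\mu/400$. The stream has length $O(km\sqrt{B\ln D})=O(k\,g(k)\ln D/\varepsilon)$, which is at most $T$.

We show that $\alpha>m\mu/16$, which proves the proposition. Suppose not. Then in particular $\alpha<\Delta$.

Let $J_j$ be the designated answer for group $j$ if it lies in that group, and $\bot$ otherwise. Set $x_{i,\bot}=0$ and $X_i=\sum_jx_{i,J_j}$. Each of the following fails with probability at most $1/100$.

- $\sum_jM_j\ge k\mu/2$. This follows from Chebyshev's inequality, since $k\ge1/\beta$.
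- $\sum_{j\text{ bad}}|M_j|\le k\mu/4$. The expectation of this sum is at most $k\sigma\sqrt\gamma$.
- $\sum_iX_i^2\le4k(B+k\ln(D+1)+5)\le Ck^2\ln D$. For each fixed $J$, the $X_i$ are independent and satisfy $\mathbb Ee^{X_i^2/4k}\le\sqrt2$. Apply Markov's inequality and a union bound over the $(D+1)^k$ values of $J$.

With probability above $1/2$, all three hold and the run is accurate. Lemma 4 then gives
$$\sum_iX_i\ge k\mu/2-k\mu/4-2k\alpha/m\ge k\mu/8.$$
Let $\theta=k\mu/(16B)$. The rows with $X_i\ge\theta$ contribute at least $k\mu/16$ to this sum. By Cauchy–Schwarz, there are at least $(k\mu/16)^2/(Ck^2\ln D)\ge cB$ such rows. So $\Pr[X_i\ge\theta]\ge c/2$ for a uniform index $i$.

If the mechanism instead receives a fresh row in place of $x_i$, then $J$ is independent of $x_i$. Hoeffding's inequality bounds the same probability by $e^{-\theta^2/2k}\le e^{-L/(C\beta)}$. This contradicts (1) for small $\beta$ and $c_0$. ∎

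## 3. Upper bounds

### 3.1 Privacy accounting

Write $\mathsf D_\xi$ for Rényi divergence. Call the ordered pair $(P,Q)$ *$(a,\rho)$-close* if
$$\mathsf D_\infty(P\|Q)\le a\quad\text{and}\quad\mathsf D_\xi(P\|Q)\le\xi\rho\ \text{ for all }\xi\ge2.$$
Post-processing preserves closeness, and both parameters add under adaptive sequential composition; see [BS].

Closeness in both directions with $a\le\varepsilon$ gives pure DP. Closeness in both directions with
$$\rho\le\varepsilon^2/(8\Lambda)\tag{7}$$
gives $(\varepsilon,\delta)$-DP. To see this, let $\mathcal L=\ln(dP/dQ)$ and $\lambda=2\Lambda/\varepsilon\ge1$. Then
$$P(E)-e^\varepsilon Q(E)\le\mathbb E_P(\mathcal L-\varepsilon)_+\le\lambda^{-1}\mathbb E_Pe^{\lambda(\mathcal L-\varepsilon)}\le\lambda^{-1}e^{2\lambda^2\rho-\lambda\varepsilon}\le\delta.$$

We also need two elementary facts. Suppose $p/q\le e^{C\eta}$ with $\eta\le1$. Then $(p-q)^2/q\lesssim(\sqrt p-\sqrt q)^2$. Moreover, Taylor expansion of $y^\xi$ at $y=1$ gives
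$$\int p^\xi q^{1-\xi}\le1+C'\xi^2\chi^2(p\|q)\qquad(2\le\xi\le1/\eta).\tag{8}$$
If also $\chi^2(p\|q)\lesssim\eta^2$, then the pair is $(O(\eta),O(\eta^2))$-close. Orders $\xi>1/\eta$ are covered by $\mathsf D_\xi\le\mathsf D_\infty$.

### 3.2 Noise for a vector that is queried only $k$ times

For $r\ge3$, define
$$\tau_r(x)=\min\{1,x,r-x\}_+,\qquad I(r)=\int e^{-x}\tau_r(x)^2\,dx,\qquad f_r(x)=\frac{e^{-x}\tau_r(x)^2}{I(r)}.$$
For $1\le k\le d$ and $b\ge2$, sample $Z\sim\mathcal Z(d,k,b)$ as follows.

1. Draw $\Gamma$ with density $x^2e^{-x}/2$ on $x>0$, and set $R=3+\ln(d/k)+\Gamma$.
2. Given $R$, draw $U_1,\dots,U_d$ independently from $f_R$, and set $Z_j=b(U_j-R/2)$.

Note that $\|Z\|_\infty\le bR/2$ always holds.

**Lemma 7.** Let $\|y-y'\|_\infty\le1$ and $Z\sim\mathcal Z(d,k,b)$. In each of the following interactions, the transcripts for $w=y+Z$ and for $w=y'+Z$ are $(Ck/b,\,Ck/b^2)$-close.

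**(a)** Here $k=d$, and the coordinates $w_j$ are revealed in order. Each pair $(y_j,y_j')$ may depend on the earlier revealed coordinates.

**(b)** An analyst adaptively submits at most $k$ vectors $a\in\mathbb R^d$. For each, it receives $J=\arg\max_j(a_j+w_j)$ and the value $w_J$. Ties are broken by index.

*Proof.* We may fix the analyst's coins. Let $\eta=2/b\le1$.

**The radius.** Add a variable $r$ to the transcript, equal to $R$ in the first experiment and to $R-\eta$ in the second. The ratio of its two densities is at most $e^\eta$. The square root of the density of $\Gamma$ has a square-integrable derivative, so the squared Hellinger distance is $O(\eta^2)$. Hence the two laws of $r$ are $(O(\eta),O(\eta^2))$-close. By composition, it remains to treat a fixed $r\ge3+\ln(d/k)$.

**One coordinate.** The rescaled coordinate $(w_j-y_j)/b+r/2$ has density $p=f_r$ in the first experiment. In the second, it has density
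$$q(x)=f_{r+\eta}(x+v),\qquad v=\eta/2+(y_j-y'_j)/b\in[0,\eta].$$
Let $P,Q$ be the corresponding distribution functions. From the definitions,
$$\tfrac15\le I(r)\le1,\qquad0\le I(r+\eta)-I(r)\le2\eta e^{1-r},\qquad\tau_r(x)\le\tau_{r+\eta}(x+v)\le\tau_r(x)+\eta.$$
These imply
$$p\le e^{C\eta}q,\qquad P(\theta)\le e^{C\eta e^{-r}}Q(\theta),\qquad\frac{(p-q)^2}q\le C\eta^2e^{-x}\mathbf1[x\ge-1].\tag{9}$$
For the second inequality, use $Q(\theta)\ge\int_{-\infty}^\theta f_{r+\eta}\ge P(\theta)I(r)/I(r+\eta)$. For the third, use $|\sqrt p-\sqrt q|\le C\eta e^{-x/2}$.

Thus each coordinate is $(O(\eta),O(\eta^2))$-close. Composition proves (a).

**The likelihood in (b).** Work in the rescaled coordinates. A transcript determines the queries, a set $S$ of at most $k$ winners, and their values $x_j$. Provided these are consistent, the only constraint on a coordinate $j\notin S$ is that it lies below a threshold $\theta_j$ determined by the transcript. By Fubini's theorem, the transcript has density
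$$\prod_{j\in S}p_j(x_j)\prod_{j\notin S}P_j(\theta_j).\tag{10}$$
The base measure counts sequences of winners and is Lebesgue measure on their consistent values.

The same formula holds for any independent coordinates with densities. It also holds if they have atoms at $-\infty$, once we discard the outcome in which all coordinates equal $-\infty$. In every case, its integral is at most $1$.

From (9) and (10),
$$\mathsf D_\infty\le C\eta(k+de^{-r})\le2Ck\eta.$$
This also gives the required bound on $\mathsf D_\xi$ for $\xi>c/\eta$. So assume $2\le\xi\le c/\eta$, with $c$ small.

**Rényi divergence in (b).** For one coordinate, put
$$\pi=p^\xi q^{1-\xi},\qquad\Pi(\theta)=P(\theta)^\xi Q(\theta)^{1-\xi},\qquad A(\theta)=\int_\theta^\infty\pi.$$
Here $\pi=0$ where $p=0$, and $\Pi=0$ where $P=0$.

Consider the censored observation that merges all values below $\theta$ into one outcome. We claim that its $\chi^2$-divergence is $O(\eta^2\min\{1,e^{-\theta}\})$. For $\theta\le2$, this follows from (9) and data processing. For $\theta>2$, it follows from (9), from $Q(\theta)\gtrsim1$, and from
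$$(P(\theta)-Q(\theta))^2=\Big(\int_\theta^\infty(p-q)\Big)^2\le\int_\theta^\infty\frac{(p-q)^2}q.$$

On $[1,r-1]$ we have $p\ge q$, and so $\pi\ge p\ge e^{-x}$. If $\theta\le r-2$, integrating over the unit interval that starts at $\max\{\theta,1\}$ gives $A(\theta)\gtrsim\min\{1,e^{-\theta}\}$. If $\theta>r-2$, then $e^{-\theta}\lesssim e^{-r}$.

Applying (8) to the censored observation therefore gives
$$\Pi(\theta)+A(\theta)\le1+\zeta\big(A(\theta)+e^{-r}\big),\qquad\zeta=C\xi^2\eta^2\le\tfrac12.$$
With $M=1+\zeta e^{-r}$, this reads
$$\Pi(\theta)+(1-\zeta)A(\theta)\le M\quad\text{for all }\theta.\tag{11}$$

By (11), the density $(1-\zeta)\pi/M$ has mass at most $1$. Put the remaining mass at $-\infty$. Again by (11), the resulting law has distribution function at least $\Pi/M$. Applying formula (10) to these auxiliary laws gives
$$\int\prod_{j\in S}\pi_j(x_j)\prod_{j\notin S}\Pi_j(\theta_j)\le(1-\zeta)^{-k}M^d\le e^{3\zeta k}.$$
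The left side equals $e^{(\xi-1)\mathsf D_\xi}$. Hence $\mathsf D_\xi\lesssim\xi k\eta^2$. ∎

### 3.3 Pure privacy from an average gradient bound

**Lemma 8.** Let $p$ be a continuously differentiable log-concave density on $\mathbb R^n$ that is Gaussian or compactly supported. Let $W=-W$ be compact and convex, and suppose
$$\omega:=\int\max_{w\in W}\langle w,\nabla p(z)\rangle\,dz<\varepsilon'.$$
Then there is a density $\tilde p\ge(1-\omega/\varepsilon')p$ such that $\tilde p(z)\le e^{\varepsilon'}\tilde p(z+w)$ for all $z$ and all $w\in W$.

*Proof.* For $r\ge0$, put $p_r(z)=\max_{w\in rW}p(z+w)$ and $F(r)=\int p_r$.

The function $(r,z)\mapsto p_r(z)$ is log-concave, because $p$ is log-concave and $W$ is convex. Marginals of log-concave functions are log-concave [P], so $F$ is log-concave. We have $F(0)=1$, and dominated convergence gives $F'(0+)=\omega$. Thus $F(r)\le e^{\omega r}$.

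Define
$$\hat p(z)=\int_0^\infty\varepsilon'e^{-\varepsilon'r}p_r(z)\,dr.$$
Then $\hat p\ge p$ and $\int\hat p\le\varepsilon'/(\varepsilon'-\omega)$. For $w\in W$ we have $p_r(z)\le p_{r+1}(z+w)$, so $\hat p(z)\le e^{\varepsilon'}\hat p(z+w)$. Normalize $\hat p$ to obtain $\tilde p$. ∎

### 3.4 The mechanisms

**Proposition 9.** Let $K\le d$ be a power of two, and let $h\ge0$ be an integer. In the adaptive model, both problems have an $(\varepsilon,\delta)$-DP mechanism, for $\delta>0$, with error
$$\lesssim\frac T{K2^h}+\frac{\sqrt{K\Lambda}}\varepsilon\Big(\log\frac{2d}K+h\Big)+\frac{\sqrt{d\Lambda}}\varepsilon h^{3/2}.\tag{12}$$
They also have an $(\varepsilon,0)$-DP mechanism with error
$$\lesssim\frac T{K2^h}+\frac K\varepsilon\Big(\log\frac{2d}K+h\Big)+\frac{\sqrt{d(d+h)}}\varepsilon h^{3/2}.\tag{13}$$
In addition, MaxSum has an $(\varepsilon,\delta)$-DP mechanism with error $O(T/K+g(K)/\varepsilon)$.

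*Proof.* Let $N=K2^h$. Cut the stream into blocks of $\lfloor T/N\rfloor+1$ records. Pad with zeros if needed, so that exactly $N-1$ blocks are completed. Start with a correct answer for the empty stream, and update the answer only at the ends of blocks. This adds at most $T/N$ to the error.

For the last claim, take $h=0$. Draw $Z\sim\mathcal Z(K,K,b)$ with $b=Cg(K)/\varepsilon$, and add $Z_n$ to the true MaxSum value after block $n$. Lemma 7(a) gives privacy, through $\mathsf D_\infty$ if $K\le\Lambda$ and through (7) otherwise. Since $\mathbb E\|Z\|_\infty=O(b)$, the claim follows.

**The tree.** For $1\le n<N$, let $2^\ell$ be the largest power of two dividing $n$. Create a *node* consisting of the blocks $(n-2^\ell,n]$. Let $y_u\in\mathbb R^d$ be the sum of the records in node $u$.

The binary expansion of $n$ partitions $[1,n]$ into nodes of distinct sizes. After block $n$, output the maximum, or the argmax, of $\sum_u(y_u+Z_u)$, where $u$ ranges over this partition. We use three facts.

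- A node of size $2^\ell$ is used in only $2^\ell$ consecutive updates, starting when it is completed.
- A block lies in at most one node of each size.
- Two nodes that contain the same block are never used in the same update.

The error at updates is at most $2\max_n\|\sum_uZ_u\|_\infty$. This bound does not depend on the stream, so our accuracy bounds hold against adaptive adversaries.

Call a node *low* if its size is below $K$, and *high* otherwise. If $h=0$, there are no high nodes.

**Noise for low nodes.** Each node of size $K2^{-i}$, $i\ge1$, receives independent noise from
$$\mathcal Z(d,\ K2^{-i},\ b2^{-i/4}).$$
Take $b=C\sqrt{K\Lambda}/\varepsilon$ for (12) and $b=CK/\varepsilon$ for (13). All scales are then at least $2$.

There are at most $2^{h+i}$ nodes of size $K2^{-i}$. Since $\mathbb Ee^{\Gamma/2}=8$, their largest radius has expectation $O(\log(2d/K)+h+i)$. Summing with weights $b2^{-i/4}$ bounds the expected error from low nodes by $O(b(\log(2d/K)+h))$. By Markov's inequality, a bound of this order holds with probability $0.9$.

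**Noise for high nodes in (12).** Use independent noise from $\mathcal Z(d,d,b')$, with $b'=C\sqrt{dh\Lambda}/\varepsilon$.

The high nodes in a prefix partition form one of at most $2^h$ sets, each of size at most $h$. For each set, $\mathbb E\exp(\frac12\sum_uR_u)\le C^h$. By a union bound, the error from high nodes is $O(b'h)$ with probability $0.9$.

**Noise for high nodes in (13).** Here the noise vectors of all high nodes are drawn jointly in advance, independently of the low noise.

The high nodes containing a given block form one of at most $2^h$ sets $A$, each of size at most $h$. Let
$$W=\operatorname{conv}\{\mathbf1_A\otimes v:\ A\text{ as above},\ v\in\{\pm1\}^d\}.$$
Let $p$ be a product density whose coordinates have density $\sigma^{-1}f(\cdot/\sigma)$. Let $\psi_{u,j}$ be independent copies of the score $f'/f$ under $f$. Then the quantity in Lemma 8 is
$$\omega=\sigma^{-1}\,\mathbb E\max_AX_A,\qquad X_A=\sum_{j=1}^d\Big|\sum_{u\in A}\psi_{u,j}\Big|.$$
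We choose $f$ according to two cases.

- *If $2^h>d$,* take $f$ to be standard Gaussian. Then $\max_AX_A$ is a maximum of at most $2^{d+h}$ centered Gaussians of variance at most $dh$. Its expectation is at most $\sqrt{2dh(d+h)}$. Under $p$, the prefix errors are at most $d2^h\le4^h$ Gaussians of variance at most $h\sigma^2$. So they are all $O(\sigma h)$ with probability $0.9$.

- *If $2^h\le d$,* take $f(x)=\frac{15}{16}(1-x^2)_+^2$. The score has mean $0$ and variance $10$. Thus $\mathbb EX_A\le d\sqrt{10h}$ and $\operatorname{Var}X_A\le10dh$. It follows that
$$\mathbb E\max_AX_A\le d\sqrt{10h}+\sqrt{2^h\cdot10dh}\le2d\sqrt{10h}.$$
Under $p$, the prefix errors are always at most $\sigma h$.

In both cases, $\sigma=C\sqrt{dh(d+h)}/\varepsilon$ gives $\omega\le\varepsilon/20$. Draw the high noise from the density $\tilde p$ of Lemma 8, with $\varepsilon'=\varepsilon/2$. Since $\tilde p\ge0.9p$, the error from high nodes is $O(\sigma h)$ with probability at least $0.81$.

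Together with the bound for low nodes, this proves both accuracy claims.

**Privacy.** Fix the adversary's coins. Call a node *critical* if it contains the challenge step. Whether a node is critical is known when it is completed, before its noise is first used.

Enlarge the adversary's view as follows. When a high node is completed, reveal $y_u+Z_u$. When a noncritical low node is completed, reveal $Z_u$.

Consider a critical low node of size $K2^{-i}$. When it is completed, its two possible sums are determined by the view, and they differ by at most $1$ in $\ell_\infty$. While it is in use, all other nodes in use are noncritical, so their noisy sums are known. The answers during this period are therefore obtained from $K2^{-i}$ queries of the kind in Lemma 7(b). Low noise revealed during the period is independent and acts as the analyst's coins.

These periods are disjoint, and no high node is completed during them. All answers outside them are functions of revealed values. So the critical low nodes compose sequentially, with total parameters
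$$\Big(\sum_i\frac{CK2^{-3i/4}}b,\ \sum_i\frac{CK2^{-i/2}}{b^2}\Big)=\big(O(K/b),\ O(K/b^2)\big).$$

For (12), there are at most $h$ critical high nodes. By Lemma 7(a), they add $O(dh/b'^2)$ to the second parameter. With large enough constants, (7) holds.

For (13), write the density of the enlarged view by the chain rule. The factors belonging to high nodes multiply to $\tilde p(w-y)$, where $w$ lists their revealed values and $y$ lists their true sums. For a fixed view, the two possible vectors $y$ differ by an element of $W$. These factors therefore have ratio at most $e^{\varepsilon/2}$. The remaining factors have ratio at most $e^{O(K/b)}\le e^{\varepsilon/2}$.

Both arguments are symmetric in the two challenge records. ∎

## 4. Proof of Theorem 1

Our lower bounds are nonadaptive and our upper bounds are adaptive, so it suffices to match them.

**Part (b).** Let $C_2$ be a large constant.

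First suppose $\varepsilon T\le C_2^2w$. The claimed rate is then $\Theta(T)$, which a constant answer attains. Lemma 3 gives the lower bound. For SumSelect with $\varepsilon T\ge1$, this uses $H\le1+2\log_2d$.

Otherwise, define the real number $\kappa$ by $\kappa\,g(\kappa)=\varepsilon T/w$. Then $C_2\le\kappa\le d$. Since $\kappa\,g(\kappa)=\min\{\kappa^2,\kappa^{3/2}\Lambda^{1/2}\}$,
$$\frac T\kappa=\frac{w\,g(\kappa)}\varepsilon=\min\Big\{\sqrt{\frac{Tw}\varepsilon},\ \sqrt[3]{\frac{T\Lambda w^2}{\varepsilon^2}}\Big\}.\tag{14}$$
For SumSelect, the ratio $d\,g(d)/(\kappa\,g(\kappa))$ equals $H2^{H-1}$. It also lies between $(d/\kappa)^{3/2}$ and $(d/\kappa)^2$. Hence $\log(2d/\kappa)\asymp H=w$.

For the upper bound, apply Proposition 9 with $h=0$ and with $K$ the largest power of two that is at most $\kappa$. Use its last claim for MaxSum, and the better of (12) and (13) for SumSelect. The error is of order (14).

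For the lower bound, take $k=\lfloor\kappa/C_2\rfloor$. For MaxSum, apply Proposition 5 with $h=1$. For SumSelect, apply Proposition 6 with $D=\lfloor2d/\kappa\rfloor\ge2$, noting that $kD+1\le d$ and $\ln D\asymp w$. In both cases the hypothesis on $T$ holds for large $C_2$, because $k\,g(k)\le C_2^{-3/2}\varepsilon T/w$. The resulting bound is of order (14).

**Part (a).** For the upper bound, take $h=\lceil H\rceil$ and a power of two $K\in(d/2,d]$. Then $T/(K2^h)\le T_0/d=g(d)/\varepsilon$. Use (12) if $\Lambda\le d+h$, and (13) otherwise. In either case, the last term dominates up to a constant and has the claimed order.

For the lower bound, first suppose that $H$ exceeds a sufficiently large constant. Take $k=\lceil d/2\rceil$ and $h=\lfloor H/10\rfloor$. Then
$$C_1 32^h\,k\,g(k)/\varepsilon\le C_1 2^{H/2}T_0\le2^{H-1}T_0=T,$$
and Proposition 5 gives the claim.

If $H$ is bounded, the claimed rate is $\Theta(g(d)/\varepsilon)$. Since $\alpha^*$ is nondecreasing in $T$, we may apply part (b) at horizon $\lfloor T_0\rfloor\ge T_0/2$. By the identity (14) with $T=T_0$, $w=1$ and $\kappa=d$, this gives $\alpha^*\gtrsim g(d)/\varepsilon$. ∎

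**Proof of Corollary 2.** Here $1\le T_0\le d^2/\varepsilon\le T^{2/3}$, so $H\asymp\log T$. Releasing all the sums solves MaxSum, which gives the lower bound.

For the upper bound, use the tree of Proposition 9 with $K=1$ and $h=\lceil\log_2(T+1)\rceil$. Every node is then high, and the privacy proof covers the release of all noisy node sums. ∎
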